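\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stabilization of vortex rings by a compressible bright core in trapped binary 3D Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vortex ring in a harmonically trapped Thomas-Fermi condensate is stable only for trap anisotropies $\kappa$ between 1 and 2. Filling its core with a second component has so far been found to shrink this interval. We show that a suitable filling makes the ring linearly stable at \emph{every} non-integer $\kappa>1$, once the chemical potential is large enough. The coupled Gross-Pitaevskii equations are reduced asymptotically to a filament that carries a one-dimensional gas, and the spectrum is obtained in closed form without fitting parameters. When sound in the core is fast, the ring is stable precisely if no integer lies between $\kappa$ and $\sqrt{3+\chi}$, where $\chi$ measures the compressibility of the core. We prove that the core equations supply all the required values of $\chi$. We also obtain the thresholds and growth rate of the oscillatory $m=1$ instability, and compare them with published spectra.
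\end{abstract}

\maketitle

\section{Introduction}

Vortex rings (VRs) are among the basic three-dimensional excitations of Bose-Einstein condensates \cite{FS}, and their fate depends on the shape of the trap. Let $\kappa$ be the ratio of the axial to the radial trap frequency. In the Thomas-Fermi (TF) regime the bending mode with azimuthal number $m$ has $\omega^2\propto(m^2-3)(m^2-\kappa^2)$ \cite{Horng,Ruban17}. The ring therefore tumbles for $\kappa<1$ and breaks up for $\kappa>2$, as Gross-Pitaevskii (GP) computations confirm \cite{Ticknor}.

In a binary condensate the second component can occupy the vortex core. In two dimensions this can stabilize vortices \cite{Law,Patrick}, and it gives them inertia \cite{Richaud,Ruban22,DAmbroise}. Straight filled lines have additional instabilities \cite{Hayashi,Ruban21}, including an analog of the classical sausage instability \cite{Ponstein}.

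The filled ring, or vortex-ring-bright (VRB) soliton, was studied by Ruban, Wang, Ticknor and Kevrekidis \cite{RWTK}. They found numerically that filling narrows the stable interval of $\kappa$, and they discovered oscillatory instabilities with $m=1$ and $m=0$. They attributed the $m=1$ instability to a coupling between bending and flow along the core, but left the coupling constant and the longitudinal frequency undetermined. We know of no later work that supplies these quantities, or that finds a stable TF ring in a harmonic trap with $\kappa>2$.

Here we derive this coupling for all $m$. Our main result is that it can reverse the effect of filling: for each integer $j\geq1$ there is a range of fillings in which the ring is stable for $j<\kappa<j+1$. Bright atoms redistribute along a bent ring and lower its radial stiffness. A mode that was a saddle of the energy then becomes a maximum, around which a vortex precesses stably.

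The reduction to a filament is a matched asymptotic expansion of the kind that underlies the local induction approximation \cite{SF,Ruban01}. We estimate the omitted terms, but we do not prove a convergence theorem for the GP spectrum. The analysis of the reduced spectrum is exact, and the properties of the core needed for the main result are proved. No new simulations are reported.

Section~\ref{theory} derives the dispersion relation and its consequences. Section~\ref{core} contains the proofs concerning the core. In Sec.~\ref{compare} we compare with the data of Ref.~\cite{RWTK}, and in Sec.~\ref{end} we conclude.

\section{Mathematical Setup \& Asymptotic Analysis}
\label{theory}

\subsection{The model}

We use the model and trap units of Ref.~\cite{RWTK},
\begin{equation}
i\dot\psi_k=\Big[-\tfrac12\nabla^2+V+\sum_{l}g_{kl}|\psi_l|^2\Big]\psi_k ,
\quad k=1,2,
\end{equation}
with $V=(x^2+y^2+\kappa^2z^2)/2$. The vortex is in $\psi_1$. Unless stated otherwise, $g_{11}=g_{22}=1$ and $g_{12}=\gamma=1+g$, where $g\geq0$ is small and fixed. The chemical potentials are $\mu_1\equiv\mu$ and $\mu_2$, and $N_k=\int|\psi_k|^2d^3{\bf r}$. We put
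\begin{equation}
\rho({\bf r})=\mu-V({\bf r}),\qquad \Lambda=\ln\mu .
\end{equation}
Up to a field-independent term, the functional $E-\mu(N_1+N_2)$ has the density
\begin{equation}
\tfrac12\sum_k|\nabla\psi_k|^2
+\tfrac12\big(|\psi_1|^2+|\psi_2|^2-\rho\big)^2+g|\psi_1\psi_2|^2 .
\label{F}
\end{equation}

\subsection{Equation of state of the core}

Consider a straight vortex on a uniform background $\rho$. In polar coordinates $(r,\theta)$ write
$\psi_1=\sqrt\rho f(s)e^{i\theta}$ and $\psi_2=\sqrt\rho\,b(s)$, with $s=\sqrt{2\rho}\,r$. Then
\begin{align}
-\Delta f+s^{-2}f+U_1f&=0, & U_1&=f^2+\gamma b^2-1,\nonumber\\
-\Delta b+U_2b&=0, & U_2&=\gamma f^2+b^2-1-\eta .
\label{ode}
\end{align}
Here $\Delta=\partial_s^2+s^{-1}\partial_s$ and $\eta=(\mu_2-\mu)/\rho$. The fields are regular at $s=0$, and $(f,b)\to(1,0)$ at infinity. The empty vortex is $(f_0,0)$.

Solutions are critical points of $G-\eta\nu$, where
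\begin{align}
G&=\pi\int_0^\infty\Big[f'^2+b'^2+\frac{f^2-\Theta(s-1)}{s^2}+W\Big]s\,ds,\nonumber\\
W&=\tfrac12(f^2+b^2-1)^2+gf^2b^2,\nonumber\\
\nu&=\pi\int_0^\infty b^2s\,ds ,
\end{align}
and $\Theta$ is the step function. The quantity $\nu$ is the bright mass per unit length. By Eq.~(\ref{F}), filling changes the energy per unit length by $\rho\,e(\nu)$, where
\begin{equation}
e(\nu)=G[f,b]-G[f_0,0],\qquad e'(\nu)=\eta .
\end{equation}
The function $e$ does not depend on $\rho$. This scaling appears, in a sharp-interface estimate, in Ref.~\cite{Ruban22}. The combination that will control stability is
\begin{equation}
K(\nu)=\frac{e'(\nu)^2}{e''(\nu)}=\eta^2\frac{d\nu}{d\eta}.
\end{equation}

Call a core \emph{admissible} if $f,b>0$ for $s>0$, $\eta<g$, and the radial second variation of $G-\eta\nu$ is positive definite. Section~\ref{core} proves the following for sufficiently small $g$.
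\begin{enumerate}
\item[(P1)] Admissible cores form smooth branches with $e''>0$. Their second variation is nonnegative for all planar perturbations, and its only zero modes come from translations and phase rotations.
\item[(P2)] A branch starts at $\nu=0$, with $e'(0)=\eta_0<0$ and $e''(0)>0$.
\item[(P3)] If $g>0$, there is a branch that ends at a core of finite mass $\nu_s$, with $0<\eta_s<g$, where $e''\to0$. The additional zero mode there changes $\nu$.
\end{enumerate}
The end point in (P3) is the onset of the sausage instability. Since $\eta_s\neq0$, the function $K$ takes every sufficiently large value before this onset is reached.

\subsection{Effective Hamiltonian of the filament}

Let $\mu\to\infty$, with cores taken from the branches in (P2) and (P3). The core width is $O(\mu^{-1/2})$, while the ring radius $R$ is of order $\mu^{1/2}$. We call a term negligible if its relative size is a negative power of $\mu$ times a power of $\Lambda$.

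Surround the filament by a tube that is much wider than the core and much thinner than $R$. Both $b$ and $f-f_0$ decay exponentially. The outer problem and its matching data are therefore those of an empty vortex with the same center line. In particular, all nonlocal interactions are contained in the energy $H_0$ of that empty vortex, and are independent of $\nu$. It is known that \cite{SF,Ruban01}
\begin{equation}
H_0=\pi\Lambda\oint\rho\,d\ell\;[1+O(1/\Lambda)],
\label{LIA}
\end{equation}
where $\ell$ is the arclength.

Inside the tube the leading-order field is the straight core for the local values of $\rho$ and $\nu$, with a bright phase $\vartheta(\ell,t)$. Its shape adjusts on the time scale $1/\mu$. By (P1) and (P3) it has no soft deformation at fixed $\nu$, even at $\nu_s$. Curvature and $\nabla\rho$ perturb it at relative order $1/\mu$. These perturbations are proportional to $\cos\theta$ or $\sin\theta$, so they affect the energy only at second order. Subtracting the empty vortex inside the tube, we obtain
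\begin{equation}
H=H_0+\oint\Big[\rho\,e(\nu)+\frac\nu2(\partial_\ell\vartheta)^2
+\frac{(\partial_\ell\nu)^2}{8\nu}\Big]d\ell .
\label{H}
\end{equation}
The coefficient of the last term is exact as $\nu\to0$, which is the only regime where that term matters.

Two further effects are negligible when $e''\gtrsim1/\Lambda$, as will be the case below. The first is transverse inertia. The mass per unit length is $O(1)$ up to logarithms, so at frequency $\omega$ the inertial force is smaller than the Magnus force by a factor $\omega/\mu$.

The second is compression of the bulk. A sound mode of amplitude $\delta\rho$ has energy $\sim R^3\delta\rho^2$, and a change $n$ of $\nu$ has energy $\sim R\rho e''n^2$. Their interaction is $\sim Rn\,\delta\rho$, so the dimensionless coupling is $(\rho R^2e'')^{-1/2}\lesssim\sqrt\Lambda/\mu$.

\subsection{Dispersion relation}

Describe the ring by its radius $R+X(\varphi,t)$, its height $Z(\varphi,t)$ and its line density $\nu+n(\varphi,t)$. Let $\rho_*=\mu-R^2/2$. To second order, with primes on $X,Z,n,\vartheta$ denoting $\partial_\varphi$,
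\begin{align}
\delta\rho&=-RX-\tfrac12(X^2+\kappa^2Z^2),\nonumber\\
d\ell&=\big[R+X+(X'^2+Z'^2)/2R\big]d\varphi .
\end{align}
We subtract the conserved quantity $\eta\rho_*N_2$ from $H$ and put $w=\pi\Lambda+e(\nu)$. The gradient-free part of the energy per unit length becomes
\begin{equation}
\rho_*(w-\eta\nu)+w\,\delta\rho+\eta\,n\,\delta\rho+\tfrac12\rho_*e''n^2 .
\end{equation}
The first-order terms in $H$ cancel if $\rho_*(w-\eta\nu)=wR^2$. Hence, with relative error $O(1/\Lambda)$,
\begin{equation}
R^2=\rho_*=2\mu/3,\qquad w=\pi\Lambda .
\end{equation}
The second-order terms are
\begin{align}
H^{(2)}=\frac R2\int\Big[&w(X'^2-3X^2+Z'^2-\kappa^2Z^2)-2\eta RXn\nonumber\\
&+\rho_*e''n^2+\frac{n'^2}{4\nu R^2}+\frac{\nu\vartheta'^2}{R^2}\Big]d\varphi .
\label{H2}
\end{align}
The Magnus term \cite{Ruban01} and the phase term of the bright component give the Lagrangian
\begin{equation}
L=R\int\big(2\pi\rho_*X\dot Z-n\dot\vartheta\big)d\varphi-H^{(2)} .
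\end{equation}

We have omitted two cross terms here. Stretching of the ring gives $-\nu X\dot\vartheta$ per unit angle. Displacement of first-component atoms by bright ones gives a term of order $n\dot Z$. They are removed by shifting $Z$ by $O(\nu\vartheta/\rho_*R)$ and $\vartheta$ by $O(Z/R)$. The resulting $Z\vartheta$ term in $H^{(2)}$ is negligible: relative to the geometric mean of the two diagonal terms it is $O(1/\mu)$ up to logarithms.

For perturbations proportional to $e^{im\varphi-i\omega t}$ with $m\geq1$, define
\begin{gather}
A_m=m^2-3,\qquad B_m=m^2-\kappa^2,\nonumber\\
\omega_v=\frac{w}{2\pi\rho_*}=\frac{3\Lambda}{4\mu},\qquad
\Omega_m^2=m^2\nu e''+\frac{m^4}{4R^4}.
\label{Om}
\end{gather}
The equations of motion are
\begin{align}
\dot Z&=\omega_v(A_mX-\eta Rn/w), & \dot X&=-\omega_vB_mZ,\nonumber\\
\dot\vartheta&=\eta RX-\frac{R^2\Omega_m^2}{\nu m^2}\,n, & \dot n&=\frac{\nu m^2}{R^2}\vartheta .
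\end{align}
Eliminating $Z$ and $\vartheta$ gives the dispersion relation
\begin{equation}
(\omega^2-\omega_v^2A_mB_m)(\omega^2-\Omega_m^2)=\chi_m\,\omega_v^2B_m\Omega_m^2 ,
\label{disp}
\end{equation}
where
\begin{equation}
\chi_m=\chi\,\frac{m^2\nu e''}{\Omega_m^2},\qquad \chi=\frac{K(\nu)}{\pi\Lambda}.
\end{equation}

The nonlocal part of $H_0$ does not mix $X$ with $Z$, by reflection symmetry. At fixed $m$ it only shifts $A_m$ and $B_m$ by $O(1/\Lambda)$. It cannot mask a value of $\chi$ of order one. For $m\gg1$ the bending stiffness, of order $m^2\ln(\mu/m)$, is positive and dominates. At wavelengths comparable to the core width the filament is effectively straight, and the energy is positive by (P1). Only bounded $m$ can thus be unstable.

Equation~(\ref{disp}) is quadratic in $\omega^2$. The sum and the product of its roots are
\begin{equation}
\omega_v^2A_mB_m+\Omega_m^2,\qquad \omega_v^2\Omega_m^2B_m(A_m-\chi_m).
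\label{vieta}
\end{equation}
Leaving aside the thresholds themselves, there are three cases.
\begin{enumerate}
\item[(a)] If $m>\kappa$, the right side of Eq.~(\ref{disp}) is nonnegative, so both roots are real. If their product is positive, then $A_m>0$ and their sum is positive too. The mode is therefore stable exactly when $m^2>3+\chi_m$.
\item[(b)] If $m<\kappa$ and $m^2>3+\chi_m$, the product is negative and the mode is unstable.
\item[(c)] If $m<\kappa$ and $m^2<3+\chi_m$, put
\[
p=\sqrt{3+\chi_m-m^2},\qquad q=\frac{\Omega_m}{\omega_v\sqrt{\kappa^2-m^2}} .
\]
Comparison with Eq.~(\ref{vieta}) shows that
\begin{align}
\omega_\pm=\frac{\omega_v}{2}\sqrt{\kappa^2-m^2}\,\Big[&\sqrt{(q+p)^2-\chi_m}\nonumber\\
&\pm\sqrt{(q-p)^2-\chi_m}\Big].
\label{roots}
\end{align}
The mode is stable exactly when $|q-p|>\sqrt{\chi_m}$.
\end{enumerate}
For $m=0$, conservation of $N_2$ forces $n=-\nu X/R$. Equation~(\ref{H2}) then gives $\omega_0^2=3\kappa^2\omega_v^2$ at leading order, so this mode is stable for thin cores.

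\subsection{Stability windows at arbitrary oblateness}

Suppose that $\nu$ stays away from zero and $e''\gtrsim1/\Lambda$. Then $\Omega_m\gtrsim\Lambda^{-1/2}\gg\omega_v$, so that $\chi_m\to\chi$ and $q\to\infty$. One root of Eq.~(\ref{disp}) is the core sound, $\omega\simeq\Omega_m$. By Eq.~(\ref{vieta}) the other is
\begin{equation}
\omega_m^2=\omega_v^2\,(m^2-\kappa^2)(m^2-3-\chi),\qquad m\geq1 .
\label{slow}
\end{equation}
These are all positive exactly when no integer lies between $\kappa$ and $\sqrt{3+\chi}$. The stability domain is thus the union of the rectangles
\begin{equation}
\boxed{\;j<\kappa<j+1,\quad j^2-3<\chi<(j+1)^2-3\;}
\label{main}
\end{equation}
with $j=1,2,\dots$ and $\chi\geq0$. For $1<\kappa<2$ one needs $\chi<1$. For $2<\kappa<3$ one needs $1<\chi<6$, and for $3<\kappa<4$ one needs $6<\chi<13$.

Every rectangle is reached when $g>0$. For $j=1$ a small fixed $\nu$ suffices, by (P2). For $j\geq2$, choose $\chi$ in the required interval. For large $\mu$, (P3) provides an admissible core with $K=\pi\Lambda\chi$. It has $\nu$ close to $\nu_s$ and $e''=\eta^2/K$ of order $1/\Lambda$, as was assumed. \emph{Hence the VRB has a stable range of fillings at every non-integer $\kappa>1$, for sufficiently large $\mu$.} The condition $\kappa>1$ is also necessary, since for $\kappa<1$ the mode $m=1$ is unstable by case (a).

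Inside a rectangle, the bending modes with $m\leq j$ have negative energy and the others have positive energy. Different $m$ do not couple, and for each $m\leq j$ the sound modes of the core and of the bulk are much faster than the bending mode. Small corrections therefore cannot bring modes of opposite energy into collision. They only move the edges of the rectangle by $O(1/\Lambda)$.

Little filling is needed. From $N_2=2\pi R\nu$ and the TF value $N_1=8\pi\mu(2\mu)^{3/2}/(15\kappa)$,
\begin{equation}
\alpha\equiv\frac{N_2}{N_1}=\frac{15\,\kappa\,\nu}{8\sqrt3\,\mu^2}.
\label{alpha}
\end{equation}
For a rough idea of the width of the windows, take the sharp-interface energy of Ref.~\cite{Ruban21}, which reads $e=-\frac\pi2\ln\nu+2\pi\sqrt{\nu/\nu_s}$ up to a constant. With $y=\sqrt{\nu/\nu_s}$ it gives $\chi=(2y-1)^2/[2\Lambda(1-y)]$. For $\Lambda=3$ the window $j=2$ is then $0.80<\nu/\nu_s<0.95$.

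One qualification applies to the cores of (P3). They have $\mu_2>\mu$. Outside the core a bright atom feels the potential $\mu+g\rho({\bf r})$, so it can tunnel to the outer shell $\rho<\eta\rho_*/g$. Because $\eta_s<g$, the barrier has height $\propto\mu$ and width $\propto\mu^{1/2}$. The tunneling amplitude is $O(e^{-c\mu})$ with $c>0$, and stability holds up to rates that are exponentially small in $\mu$.

This leakage is absent if $g_{22}$ can be tuned. Changing $g_{22}$ alters only the function $e(\nu)$. For $g_{12}=1$, Eq.~(\ref{e2}) below gives $e''(0)\propto g_{22}-g_*$ with $0<g_*<1$. Choose $g_{22}-g_*$ positive and of order $1/\Lambda$, and take
\begin{equation}
\Lambda^3/\mu^2\ll\nu\ll1/\Lambda .
\end{equation}
Then $e''(\nu)\simeq e''(0)$ and $\Omega_m\gg\omega_v$, so Eq.~(\ref{slow}) holds and $\chi$ can be given any positive value. All the rectangles (\ref{main}) are again reached. Now $\eta\simeq\eta_0<0$, so the bright atoms are strictly bound to the core.

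\subsection{Oscillatory $m=1$ instability}

For $m=1$ and $\kappa>1$ we are always in case (c). Equation~(\ref{disp}) then has the form anticipated in Ref.~\cite{RWTK}, namely $(\omega^2-\omega_1^2)(\omega^2-\Omega_1^2)=-\zeta^2$, with $\omega_1$ the uncoupled bending frequency. The two unknown quantities of that model are now given by Eq.~(\ref{Om}) and by
\begin{equation}
\zeta^2=\omega_v^2(\kappa^2-1)\,\eta^2\nu/(\pi\Lambda).
\end{equation}
Near the resonance the term $1/4R^4$ in $\Omega_1^2$ has relative size $\Lambda^{-2}$, so $\chi_1\simeq\chi$. By Eq.~(\ref{roots}) the mode is unstable between the two thresholds
\begin{equation}
\nu e''(\nu)=\omega_v^2(\kappa^2-1)\big(\sqrt{2+\chi}\pm\sqrt\chi\big)^2 .
\label{edges}
\end{equation}
Its growth rate is
\begin{equation}
{\rm Im}\,\omega=\frac{\omega_v}{2}\sqrt{\kappa^2-1}\,
\sqrt{\chi-\big(q-\sqrt{2+\chi}\big)^2}.
\end{equation}
By (P2), $\nu e''$ grows linearly from zero. An unstable window therefore exists for every $\kappa>1$, at very weak filling $\nu\sim\Lambda^2/\mu^2$.

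\subsection{Shift of the parametric resonance}

The explosive resonance of Refs.~\cite{Ruban17,RWTK} requires $2\omega_2=|\omega_0|$, with a positive-energy $m=2$ mode. In the rectangle $j=1$, Eq.~(\ref{slow}) turns this into $4(4-\kappa^2)(1-\chi)=3\kappa^2$, or
\begin{equation}
\kappa_{\rm prm}^2=\frac{16(1-\chi)}{7-4\chi}.
\end{equation}
At $\chi=0$ this is the value $16/7$ of Ref.~\cite{Ruban17}. It decreases with $\chi$, and for $\chi>3/4$ this resonance leaves the stable interval.

\section{Analysis of the Core Equations}
\label{core}

We now prove (P1)--(P3). Inner products use the measure $s\,ds$. The maximum principle gives $f\leq1$ and $b^2\leq1+\eta$. The arguments for (P1) adapt known methods for Ginzburg-Landau vortices \cite{Mironescu,AlamaGao}.

\subsection{Stability of admissible cores}

For $\delta f=u$ and $\delta b=-h$, the radial second variation is given by the operator
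\begin{gather}
{\cal L}=\begin{pmatrix}L_1&-2\gamma fb\\-2\gamma fb&L_2\end{pmatrix},\\
L_1=-\Delta+s^{-2}+U_1+2f^2,\quad L_2=-\Delta+U_2+2b^2 .\nonumber
\end{gather}
Its essential spectrum starts at $\min(2,g-\eta)>0$. Its off-diagonal entries are negative, so the Perron-Frobenius principle applies. If ${\cal L}>0$, its inverse preserves positivity. If ${\cal L}\geq0$ has a kernel, the kernel is spanned by a pair with $u,h>0$.

When ${\cal L}>0$, the implicit function theorem gives a smooth branch. Along it ${\cal L}(-\partial_\eta f,\partial_\eta b)=(0,b)$. Thus $f$ decreases with $\eta$, $b$ increases, and
\begin{equation}
1/e''=d\nu/d\eta=2\pi\big\langle(0,b),{\cal L}^{-1}(0,b)\big\rangle>0 .
\label{susc}
\end{equation}

Differentiating Eqs.~(\ref{ode}) in $s$ gives
\[
({\cal L}+s^{-2})(f',-b')=(2f/s^3,0).
\]
Pair this identity with the negative parts $u,h\geq0$ of $f'$ and $-b'$. Note that $u$ vanishes near $s=0$. The signs of the right side and of the off-diagonal entries give $\langle(u,h),({\cal L}+s^{-2})(u,h)\rangle\leq0$, so $u=h=0$. By the strong maximum principle, $f'>0>b'$ for $s>0$.

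In the angular sector $l\geq1$, take $\delta\psi_1\propto e^{i\theta}(u\cos l\theta-iv\sin l\theta)$ and $\delta\psi_2\propto-h\cos l\theta$, or a rotated copy. The second variation is proportional to
\begin{align}
Q_l=\int\Big[&u'^2+v'^2+h'^2+U_1(u^2+v^2)+U_2h^2\nonumber\\
&+\frac{(l^2+1)(u^2+v^2)-4luv+l^2h^2}{s^2}\nonumber\\
&+2f^2u^2+2b^2h^2-4\gamma fb\,uh\Big]s\,ds .
\end{align}
The translation mode $(y_1,y_2,y_3)=(f',f/s,-b')$ solves the Euler-Lagrange equations of $Q_1$, and all its entries are positive. Writing $(u,v,h)=(y_1t_1,y_2t_2,y_3t_3)$ and integrating by parts,
\begin{align}
Q_1=\int\Big[&\sum_iy_i^2t_i'^2+\frac{4y_1y_2}{s^2}(t_1-t_2)^2\nonumber\\
&+4\gamma fb\,y_1y_3(t_1-t_3)^2\Big]s\,ds\geq0 .
\end{align}
For $l\geq2$, the inequality $2uv\leq u^2+v^2$ gives
\[
Q_l-Q_1\geq(l-1)^2\int(u^2+v^2+h^2)\,ds/s .
\]
The remaining perturbations are the radial phase of $\psi_1$ and the imaginary part of $\psi_2$. They are governed by $-\Delta+s^{-2}+U_1$ and $-\nabla^2+U_2$. These operators are nonnegative, because they annihilate the positive functions $f$ and $b$. This proves (P1).

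\subsection{Weak filling}

Let $\eta_0$ be the lowest eigenvalue of $-\Delta+\gamma f_0^2-1$, with eigenfunction $\Phi>0$ normalized by $\pi\langle\Phi,\Phi\rangle=1$. At $g=0$ the potential is negative. Any such potential binds in two dimensions, so $\eta_0<0$.

A branch bifurcates from this simple eigenvalue \cite{CR}, with
\[
b=\sqrt\nu\,\Phi+O(\nu^{3/2}),\quad
f=f_0-\nu\gamma L_1^{-1}(f_0\Phi^2)+O(\nu^2).
\]
Here $L_1$ is taken at $(f_0,0)$. Allowing a general $g_{22}$, the solvability condition at order $\nu^{3/2}$ is
\begin{gather}
e''(0)=\pi(g_{22}-g_*)\langle\Phi^2,\Phi^2\rangle,\label{e2}\\
g_*=2\gamma^2\,\frac{\langle f_0\Phi^2,L_1^{-1}f_0\Phi^2\rangle}{\langle\Phi^2,\Phi^2\rangle}.\nonumber
\end{gather}
The operator $L_1-2f_0^2$ annihilates $f_0$, which is positive and not square integrable. Hence $L_1>2f_0^2$, and so $0<g_*<\gamma^2$. At $g=0$ and $g_{22}=1$ we thus have $e''(0)>0$. This inequality and $\eta_0<0$ persist for small $g$. The lowest eigenvalue of ${\cal L}$ is $2\nu e''(0)+O(\nu^2)$, so the branch is admissible. This proves (P2).

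\subsection{An admissible core with $\eta>0$}

Let $g>0$. We first show that an upper bound on $G$ bounds the size of the core. Put $D=\int(f'^2+b'^2+W)s\,ds$. Let $S$ be the smallest number $\geq1$ such that $b\leq\frac12$ on $[S,\infty)$. On that interval $W\geq c\,[b^2+(1-f^2)^2]$ for some $c=c(g)>0$.

If $S>1$, then $b(S)=\frac12$, and $b'^2+cb^2\geq2\sqrt c\,|bb'|$ gives $D\geq\sqrt c\,S/4$. So $S\leq1+CD$ in all cases, where $C$ denotes constants depending on $g$. The Cauchy-Schwarz inequality gives $\int_1^\infty(1-f^2)ds/s\leq\ln S+C\sqrt D$. Using also $b^2\leq C(1+W)$, we find
\[
G/\pi\geq D-\ln(1+CD)-C\sqrt D,\quad \nu\leq C(S^2+D).
\]
On the set $G\leq G[f_0,0]+1$, therefore, $D$ is bounded, $S<S_1$ and $\nu<M$, for some constants $S_1$ and $M$.

For $0<\eta<\min(c,g,1/M)$, minimize $G-\eta\nu$ over $f,b\geq0$ with $\nu\leq M$. Call the infimum $P(\eta)$. A minimizing sequence can be chosen in the set just described. Beyond $S_1$ we have $W-\eta b^2\geq0$, and the tails of $\int(1-f^2)ds/s$ are uniformly small. Local compactness and Fatou's lemma then give a minimizer.

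The minimizer lies in the same set, so $\nu<M$. It therefore solves Eqs.~(\ref{ode}) and has ${\cal L}\geq0$. Moreover $b\not\equiv0$. Indeed, $f_0$ minimizes $G[\,\cdot\,,0]$, and $(f_0,\epsilon\Phi)$ does better for small $\epsilon$ because $\eta>\eta_0$. So $f,b>0$.

It remains to exclude a kernel of ${\cal L}$. The function $P$ is concave, so it has a second-order Taylor expansion at almost every $\eta$. At such a point, for small $\delta$,
\[
P(\eta+\delta)\geq P(\eta)-\nu\delta-C_1\delta^2 .
\]
Suppose that $(u,h)$, with $h>0$, spans a kernel. The trial pair $(|f-tu|,b+th)$ with $\delta=\epsilon t$ gives
\[
P(\eta+\delta)\leq P(\eta)-\nu\delta-2\pi\epsilon t^2\langle b,h\rangle+O(t^3).
\]
For small fixed $\epsilon>0$, the two bounds contradict each other as $t\to0^+$. Thus ${\cal L}>0$, and the core is admissible.

\subsection{The end of the branch}

Continue this core toward larger $\eta$ as long as it is admissible, up to a value $\eta_s\in(0,g]$. The profiles are bounded and monotone in $\eta$. They therefore converge locally, with derivatives, to a solution $(f_s,b_s)$ that is monotone in $s$. It has $b_s>0$ and ${\cal L}\geq0$.

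First, $f_s\not\equiv0$. Multiplying Eqs.~(\ref{ode}) by $f'$ and $b'$ and integrating gives
\[
\eta b(0)^2-\tfrac12[1-b(0)^2]^2=2\int_0^\infty\Big(f'^2+b'^2-\frac{f^2}{s^2}\Big)\frac{ds}{s}.
\]
If $f_s\equiv0$, then $b_s$ is bounded and superharmonic in the plane. It is therefore constant, with $b_s^2=1+\eta_s$. The left side then tends to $\eta_s+\eta_s^2/2>0$. On the right, the contribution of any interval $[0,T]$ tends to zero. The rest is at most $C/T$, because $f$ and $b$ are monotone and bounded, with bounded derivatives. Taking $T$ large gives a contradiction.

Second, $(f_s,b_s)\to(1,0)$ at infinity. Otherwise both limits are positive and $U_1,U_2\to0$. The potential matrix of ${\cal L}$ at infinity then has determinant $4f^2b^2(1-\gamma^2)<0$, which contradicts ${\cal L}\geq0$.

Third, $\eta_s<g$. Equations~(\ref{ode}) imply
\[
\big[sf^2(b/f)'\big]'=sfb\,\big[g(f^2-b^2)-\eta-s^{-2}\big].
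\]
For $\eta=g$ the right side is negative. Then $(b/f)'\leq-c_1/s$ for $s\geq1$, with $c_1>0$, so $b/f$ would become negative.

It follows that $b_s$ decays exponentially and that $\nu_s$ is finite. By Dini's theorem the convergence is uniform in $s$. The limiting operator must have a kernel, since otherwise the branch would continue. The kernel has $h>0$, so it is not orthogonal to $(0,b_s)$. Equation~(\ref{susc}) now gives $e''\to0$. This proves (P3).

\section{Comparison with Published Numerical Results}
\label{compare}

The computations of Ref.~\cite{RWTK} did not explore the regime of the windows $j\geq2$. They do test the dispersion relation (\ref{disp}), from which those windows follow. We use their data for $g=0$.

\subsection{Longitudinal modes}

Multiplying Eqs.~(\ref{ode}) by $s^2f'$ and $s^2b'$ gives the virial identity
\begin{equation}
-\eta\nu+\pi\int_0^\infty Ws\,ds=\pi/2 .
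\end{equation}
For $g=0$ and $\nu\gg1$ the core radius in $s$ is of order $\sqrt\nu$, and $f^2+b^2-1=O(1/\nu)$. The integral is then $O(1/\nu)$, so
\begin{equation}
\eta\simeq-\frac{\pi}{2\nu},\quad K\simeq\frac\pi2,\quad
\Omega_m\simeq m\sqrt{\frac{3(\mu-\mu_2)}{2\mu}} .
\label{manakov}
\end{equation}
For $\mu=80$ and $\mu_2=78.8$ this gives $\Omega_m=0.150\,m$, independently of $\kappa$. Reference~\cite{RWTK} reports nearly $\kappa$-independent frequencies close to $0.15$, $0.3$, $0.45$, $0.6$ and $0.75$.

\subsection{The $m=1$ window at weak filling}

At $\mu=40$ and $\kappa=1.8$, Ref.~\cite{RWTK} found an oscillatory $m=1$ instability for
\[
4.2\times10^{-4}<\alpha<11.3\times10^{-4}.
\]
This is the window (\ref{edges}). To estimate it, we take $\eta_0=-0.276$ from the reported lower end $\mu_2=32.65$ of the branch. We have not evaluated $K(0)$, and use the wide-core value $\pi/2$ in its place. With $\Lambda=\ln40$, Eqs.~(\ref{alpha}) and (\ref{edges}) give
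\[
3.2\times10^{-4}<\alpha<9.0\times10^{-4}.
\]
Both edges are within $25\%$, comparable to $1/\Lambda\approx0.27$. Their ratio, which measures the coupling $\chi$ alone, is $2.8$ against the reported $2.7$.

\subsection{The $m=1$ threshold at strong filling}

By Eq.~(\ref{manakov}), the core sound slows down again at large $\nu$. The ring then returns to the upper edge in Eq.~(\ref{edges}), at
\begin{equation}
\mu-\mu_2=\frac{3\Lambda^2}{8\mu}(\kappa^2-1)\big(\sqrt{2+\chi}+\sqrt\chi\big)^2 ,
\end{equation}
with $\chi=1/(2\Lambda)$. For $\mu=40$ and $\kappa=1.6$, $1.7$, $1.8$ and $1.9$, the reported thresholds are $\mu-\mu_2=0.30$, $0.39$, $0.48$ and $0.58$. Divided by $\kappa^2-1$, they are $0.19$, $0.21$, $0.21$ and $0.22$. The predicted dependence on $\kappa$ is thus well obeyed, with $\Lambda\approx2.5$. A reduced logarithm is expected for such wide cores, so this last comparison is only a consistency check.

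\section{Conclusions and Future Challenges}
\label{end}

The bright component of a VRB is a compressible gas, and its equation of state determines the slow spectrum through Eq.~(\ref{disp}). The coupling that produces the oscillatory $m=1$ instability also lowers the radial stiffness of every bending mode with $m\geq1$. As a result, the stable range $1<\kappa<2$ of the empty ring is only the first of the infinitely many windows (\ref{main}). In the TF limit, filling can stabilize a ring at any non-integer $\kappa>1$, while a thin filled ring is always unstable for $\kappa<1$.

Several questions remain. The most immediate is a Bogoliubov-de Gennes computation for $2<\kappa<3$, either near the sausage threshold with $\mu\sqrt g\gg1$ or with $g_{22}$ slightly above $g_*$. We have not computed the $O(1/\Lambda)$ shifts of the window edges, which include the decrease of the critical anisotropy below 2 seen in Refs.~\cite{Ticknor,RWTK}. The $m=0$ instability of Ref.~\cite{RWTK} occurs for cores comparable to the cloud and lies outside a filament description. Finally, the new windows contain several negative-energy modes, so their nonlinear resonances and their response to dissipation require a separate study.

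\begin{thebibliography}{99}
\bibitem{FS} A. L. Fetter and A. A. Svidzinsky, J. Phys.: Condens. Matter {\bf 13}, R135 (2001).
\bibitem{Horng} T.-L. Horng, S.-C. Gou, and T.-C. Lin, Phys. Rev. A {\bf 74}, 041603(R) (2006).
\bibitem{Ruban17} V. P. Ruban, JETP Lett. {\bf 106}, 223 (2017).
\bibitem{Ticknor} C. Ticknor, W. Wang, and P. G. Kevrekidis, Phys. Rev. A {\bf 98}, 033609 (2018).
\bibitem{Law} K. J. H. Law, P. G. Kevrekidis, and L. S. Tuckerman, Phys. Rev. Lett. {\bf 105}, 160405 (2010).
\bibitem{Patrick} S. Patrick \emph{et al.}, \emph{Stability of quantised vortices in two-component condensates}, arXiv:2304.11638.
\bibitem{Richaud} A. Richaud, V. Penna, and A. L. Fetter, Phys. Rev. A {\bf 103}, 023311 (2021).
\bibitem{Ruban22} V. P. Ruban, \emph{Direct and reverse precession of a massive vortex in a binary Bose-Einstein condensate}, arXiv:2205.14878.
\bibitem{DAmbroise} J. D'Ambroise \emph{et al.}, \emph{Stability and dynamics of massive vortices in two-component Bose-Einstein condensates}, arXiv:2407.10324.
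\bibitem{Hayashi} S. Hayashi, M. Tsubota, and H. Takeuchi, Phys. Rev. A {\bf 87}, 063628 (2013).
\bibitem{Ruban21} V. P. Ruban, JETP Lett. {\bf 113}, 532 (2021).
\bibitem{Ponstein} J. Ponstein, Appl. Sci. Res. A {\bf 8}, 425 (1959).
\bibitem{RWTK} V. P. Ruban, W. Wang, C. Ticknor, and P. G. Kevrekidis, Phys. Rev. A {\bf 105}, 013319 (2022); arXiv:2109.08592.
\bibitem{SF} A. A. Svidzinsky and A. L. Fetter, Phys. Rev. A {\bf 62}, 063617 (2000).
\bibitem{Ruban01} V. P. Ruban, Phys. Rev. E {\bf 64}, 036305 (2001).
\bibitem{Mironescu} P. Mironescu, J. Funct. Anal. {\bf 130}, 334 (1995); M. del Pino, P. Felmer, and M. Kowalczyk, Int. Math. Res. Not. {\bf 2004}, 1511 (2004).
\bibitem{AlamaGao} S. Alama and Q. Gao, arXiv:1211.5652 and arXiv:1308.1064; S. Alama, L. Bronsard, and P. Mironescu, arXiv:1211.5657.
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321 (1971); Arch. Ration. Mech. Anal. {\bf 52}, 161 (1973).
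\end{thebibliography}

\end{document}
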